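# Competitive Insurance with Many Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterizes the mixed-strategy equilibrium of the Rothschild–Stiglitz game beyond two types. With any finite number of types and no wealth effects, an unraveling argument singles out one ordered family of menus, the *competitive path*. In markets with several perils whose risk types form a non-obtuse simplex, this path determines each type's distribution of utility in every symmetric equilibrium, for every prior and every number of firms. In the classical market with one peril, a separating equilibrium exists exactly when the path separates the types, and it is then the only separating equilibrium. Primitive conditions guarantee separation with arbitrarily many types. Equilibria with bunching are not characterized.

*JEL codes:* C72, D43, D82, G22

## 1 Introduction

Insurers, lenders and employers often compete by posting menus of exclusive contracts to customers who know more than they do. The standard model of this competition is due to Rothschild and Stiglitz (1976). Its only candidate for a pure-strategy equilibrium is the least-cost separating allocation, or Riley outcome. That candidate frequently fails, because a firm can profit by subsidizing high risks in order to sell more coverage to low risks. Riley (1979) shows that the difficulty becomes more severe when types are close together.

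Most responses change either the game or the solution concept. The direct response is to keep both and let firms randomize. For two types this program is complete. Rosenthal and Weiss (1984) construct a mixed equilibrium, Dasgupta and Maskin (1986) prove existence, and Farinha Luz (2017) characterizes the symmetric equilibrium and proves that it is unique. For three or more types there are abstract existence theorems but, to our knowledge, no counterpart of this characterization or of uniqueness. This is the problem we study.

Two steps of the two-type analysis break down. First, with two types equilibrium menus are ordered: a menu that is better for one type is better for the other. The proof replaces two crossing utility vectors by their maximum and their minimum. With three types, the minimum need not be incentive compatible. Second, with two types the menus that break even form a curve, so only the probabilities along it remain to be found. With more types they form a surface, and the first-order conditions are a singular system of differential equations whose initial condition does not select a solution.

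Our approach to both steps resembles an idea of Zeng (2025), developed for equilibrium selection in signaling games. Zeng compares two equilibria by first moving the types who prefer one of them. He then shows that the other types must follow, one at a time and in a ranked order. He calls this an *unraveling*, and proves it by gluing an allocation for low types to an allocation for high types.

Here the ordering of menus unravels. Rank equilibrium menus by what they give the best type. If all types above a given one agree with this ranking, then that type must agree too. Otherwise a firm could glue the lower part of one menu to the upper part of another and gain. The glued menu is incentive compatible even when the minimum of the two is not. For uniqueness, we compare two candidate equilibria, rank types by how much they prefer the first, and let only the top-ranked types switch. The switch gives a profitable deviation against one of the two candidates.

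The argument yields four results, each for any number of types and firms.

- There is exactly one *competitive path* of menus. It runs from the Riley outcome to a constrained efficient menu (Theorem 1).
- With several perils, under a geometric condition on the risks, the path determines the distribution of utilities in all symmetric equilibria, for all priors (Theorem 2).
- With one peril, the path is the only possible separating equilibrium (Theorem 3).
- It is the only symmetric equilibrium of any kind on an open set of priors extending beyond the region where the Riley outcome is an equilibrium. It is also separating under a hazard-rate condition that permits arbitrarily fine grids of types (Theorem 4).

The results have two limits. We assume away wealth effects, as constant absolute risk aversion (CARA) does. We also do not characterize one-peril equilibria in which different types buy the same contract, and outside the open set just mentioned we do not rule them out.

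Section 2 describes the game and Section 3 defines competitive paths. Section 4 derives the equilibria of insurance markets. Section 5 discusses implications and limitations, Section 6 covers earlier work, and Section 7 lists open questions. Appendix A contains the proofs.

## 2 Setup

A consumer privately knows their type $i\in\{1,\dots,n\}$, drawn from a prior $p$ with full support. Each of $N\ge2$ firms posts a compact menu of contracts that includes the null contract. The consumer picks the best contract on offer. Ties between firms are broken uniformly, and ties within a menu in the firm's favor. Utility is measured in money.

A menu generates an *offer* $u\in\mathbb R^n$, which lists the utility each type obtains from it. Let $o$ be the utility vector of the null contract. Let $C$ be the set of offers that menus can generate when the null contract is not required. The feasible offers are those $u\in C$ with $u\ge o$.

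Let $\pi_i(u)$ be the highest profit on type $i$ among contracts that give $u_i$ to type $i$ and at most $u_j$ to every type $j$. A single menu attains all $n$ maxima, so we may regard firms as choosing offers. A firm that serves everybody earns
$$\Pi(u)=\sum_i p_i\pi_i(u).$$

We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum, and $\mathbf 1$ for the vector of ones. Distances are in the supremum norm. A *market* is a game of this form in which the $\pi_i$ extend to continuous functions on $\mathbb R^n$ satisfying the four assumptions below. Section 4 derives them from primitives.

**Assumption 1** (No Wealth Effects). $\pi_i(u+t\mathbf 1)=\pi_i(u)-t$. Moreover, $\pi_i(u)\le a_i-u_i$, where $a_i=\pi_i(0)$ is the full-insurance surplus of type $i$.

**Assumption 2** (Complementarity). $\pi_i$ is nondecreasing in $u_j$ for $j\ne i$. It is also supermodular: $\pi_i(u\vee u')+\pi_i(u\wedge u')\ge\pi_i(u)+\pi_i(u')$.

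**Assumption 3** (Concavity). $\Pi$ is concave, and it is affine on a segment $[u,u']$ only if $u'-u$ is a multiple of $\mathbf 1$.

Exactly one vector $R$ satisfies $\pi_i(R)=0$ for all $i$ (Lemma 1). We call it the *Riley offer*.

**Assumption 4** (Feasibility). $C$ is closed. It is preserved by $\vee$ and by adding multiples of $\mathbf 1$, and it contains $R$ in its interior. Also, $\pi_i(o)\ge0$ for all $i$.

For a vector $g$ of winning probabilities, define
$$\varphi(z,g)=\sum_i p_i\,g_i\,\pi_i(z).$$
Suppose that rivals draw offers independently from a distribution $\mu$ with marginal distribution functions $F_i$. An offer $z$ then wins type $i$ with probability
$$w_i(z_i)=\int_0^1\big[(1-\xi)F_i(z_i-)+\xi F_i(z_i)\big]^{N-1}d\xi .$$

**Definition 1.** A distribution $\mu$ over feasible offers is a *symmetric equilibrium* if $\mu$-almost every offer maximizes $\varphi(z,w(z))$ over feasible $z$. The maximum is denoted by $V$.

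## 3 Competitive Paths

### 3.1 From Two Types to Three

**Example 1** (Two Types). A consumer with expected loss $m_i$ who retains a share $x$ of the loss and pays a premium $t$ has utility $-m_ix-2x^2-t$. Let $(m_1,m_2)=(2,1)$, with equal probabilities. Type 1 is fully insured and type 2 retains $x=u_2-u_1$, so
$$\pi_1=-2-u_1,\qquad \pi_2=-1-u_2-2x^2 .$$
The Riley offer is $(-2,-\tfrac32)$. It is not an equilibrium, because $\partial_1\Pi(R)=\tfrac12>0$.

In the mixed equilibrium, offers are ordered and break even. Let $u(s)$ be the offer that wins with probability $s$. Raising the utility of type $i$ alone wins more of that type and changes the profit on existing customers. These effects balance when
$$p_i\pi_i(u(s))+s\,u_i'(s)\,\partial_i\Pi(u(s))=0. \tag{1}$$
Zero profit gives $u_1=-2+\tfrac12(1-2x)(1+x)$, and (1) integrates to
$$s=2(1-2x)\Big(\frac{5}{4+4x}\Big)^5e^{8x-2},\qquad \tfrac14\le x\le\tfrac12 .$$

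**Example 2** (Three Types). Keep the same utility function, and let $(m_1,m_2,m_3)=(4,3,1)$ with equal probabilities. The Riley retentions are approximately $0$, $0.5$ and $0.72$. Again $\partial_1\Pi(R)>0$, so firms wish to subsidize type 1.

Zero profit no longer says how the subsidy is divided between types 2 and 3. System (1) does not answer this as an initial value problem. It is singular at $s=0$ and wherever some $\partial_i\Pi$ vanishes, and even the constant path at $R$ solves it.

### 3.2 Competitiveness

We replace the differential equations by the inequalities behind them. Given distribution functions $G_i$, call $g$ *admissible at* $z$ if
$$G_i(z_i-)\le g_i\le G_i(z_i)\quad\text{for all } i .$$
For a distribution of offers, we take $G_i=F_i^{N-1}$. For a nondecreasing path $u:[0,1]\to\mathbb R^n$, we take $G_i(y)$ to be the Lebesgue measure of $\{s:u_i(s)\le y\}$. In particular, $s\mathbf 1$ is admissible at $u(s)$.

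**Definition 2.** A continuous nondecreasing path $u:[0,1]\to\mathbb R^n$ is *competitive* if:

1. $\Pi(u(s))=0$ for all $s$.
2. For some $\rho>0$, $\varphi(z,g)\le0$ whenever $z$ is within $\rho$ of the path and $g$ is admissible at $z$.

The definition involves only small deviations. It refers neither to $N$ nor to $C$.

**Theorem 1.** *Every market has exactly one competitive path $u^*$. Moreover:*

- *Condition 2 holds at every $z\in\mathbb R^n$.*
- *$u^*(0)=R$, and $\Pi(z)<0$ for every $z\ge u^*(1)$ other than $u^*(1)$.*
- *The path is constant if and only if $\Pi(z)\le0$ for all $z\ge R$.*

*Proof Sketch:* Given two paths, find the largest gain $\delta^*$ that any type obtains from the first over the second at equal winning probability. Select the types whose gain is almost $\delta^*$. Lower their utility slightly on the first path and raise it slightly on the second. The customers lost in the first deviation have the same mass as those won in the second, and each one won is more profitable by about $\delta^*$. Complementarity takes care of the inframarginal customers, so one of the deviations pays. Existence follows by sorting the equilibria of finite games. Appendix A.1 gives the full argument.

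Let $\mu^*$ denote the strategy that draws $r$ uniformly from $[0,1]$ and offers $u^*(r^{N-1})$.

## 4 Insurance Markets

### 4.1 Several Perils

There are $n-1$ perils. The losses of type $i$ are jointly normal, with mean vector $m_i$ and a common positive definite covariance matrix $\Sigma$. The vectors $m_i$ are affinely independent. The consumer has CARA coefficient $\gamma$.

A contract specifies a premium $t$ and unrestricted retained shares $x\in\mathbb R^{n-1}$. Utility and profit are
$$-m_i\cdot x-\tfrac\gamma2x^\top\Sigma x-t\qquad\text{and}\qquad t-m_i\cdot(\mathbf 1-x).$$

Call the risks *non-obtuse* if the simplex with vertices $\Sigma^{-1/2}m_i$ has no obtuse dihedral angle. For three types, this says that a triangle has no obtuse angle. The condition holds on a set of parameters with nonempty interior. It also holds when perils are independent and the types are the nodes of a tree, with each edge changing the mean of its own peril. One example is a healthy class together with classes that each have a different chronic condition.

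**Theorem 2.** *Non-obtuse risks define a market with $C=\mathbb R^n$. In any market with $C=\mathbb R^n$, the strategy $\mu^*$ is a symmetric equilibrium. Every symmetric equilibrium yields zero profit and offers each type the same distribution of utility as $\mu^*$.*

*Proof Sketch:* Sorting the offers of an equilibrium coordinate by coordinate leaves winning probabilities unchanged and cannot lower expected profit. The sorted offers are therefore optimal, and they form a competitive path. Appendix A.2 gives the full argument.

The theorem places no restriction on the prior, and it does not require types to be ordered by risk.

### 4.2 One Peril

A contract is now a retention $x\in[0,1]$ and a premium $t$. Type $i$ obtains $v_i(x)-t$, and the firm earns $t-c_i(x)$. The functions are continuous, with $v_i(0)=0$ and $c_i(1)=0$. Write $S_i=v_i-c_i$ and $a_i=S_i(0)$. We assume:

- *Single crossing:* $d_i=v_i-v_{i-1}$ is strictly increasing.
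- *Adverse selection:* $c_i(x)<c_{i-1}(x)$ for $x<1$.
- *Convex screening costs:* $S_1$ is strictly decreasing. For $i\ge2$, $S_i(x)=a_i-\kappa_i(d_i(x))$, where $\kappa_i$ is continuously differentiable and strictly convex, with $\kappa_i(0)=\kappa_i'(0)=0$.

These conditions hold in the original binary-loss model with CARA utility. Let the loss be $L$, with probabilities $q_1>\dots>q_n$, and put $E=e^{\gamma Lx}$. Then $v_i=-\gamma^{-1}\log(1-q_i+q_iE)$ and $c_i=q_iL(1-x)$. Differentiation gives
$$\kappa_i'(d_i(x))=\frac{q_i(1-q_i)}{q_{i-1}-q_i}\,(1-E^{-1})(1-q_{i-1}+q_{i-1}E),$$
which increases strictly from zero.

They also hold in the *linear specification*
$$v_i=-m_ix-h(x),\qquad c_i=m_i(1-x),\qquad m_1>\dots>m_n,$$
where $h$ is continuously differentiable and strictly convex, with $h(0)=h'(0)=0$. This covers CARA utility with normal losses.

Put $X_1(u)=0$ and $X_i(u)=d_i^{-1}(u_i-u_{i-1})$. Adjacent incentive constraints require the retention of type $i$ to lie between $X_i$ and $X_{i+1}$. When the $X_i$ are nondecreasing, single crossing implies that retention $X_i$ satisfies all incentive constraints. Hence
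$$C=\{u:0\le X_2\le\dots\le X_n\le1\},\qquad \pi_i(u)=S_i(X_i)-u_i .$$
We extend profit to $\mathbb R^n$ by
$$\pi_i(u)=a_i-u_i-\kappa_i\big((u_i-u_{i-1})^+\big)-\big((u_i-u_{i+1})^+\big)^2. \tag{2}$$
Terms involving types $0$ and $n+1$ are omitted, and $\kappa_i$ is continued to $[0,\infty)$ with the same properties. The last term vanishes on $C$.

**Definition 3.** A symmetric equilibrium is *separating* if every offer in its support lies in the interior of $C$, that is, satisfies $0<X_2<\dots<X_n<1$.

**Theorem 3.** *The one-peril game is a market. It has a separating equilibrium if and only if $u^*$ stays in the interior of $C$. In that case, $\mu^*$ is its only separating equilibrium.*

*Proof Sketch:* Sorting is not available, because $C$ is not closed under minima. Suppose instead that types $j,\dots,n$ rank the equilibrium menus in the same way, and that type $j-1$ does not. Fix a menu at which the disagreement occurs. Among the lower-ranked menus, take the one most generous to type $j-1$. Keep its contracts for types below $j$, and move its other contracts up the ranking. No step lowers profit, and the last step raises it. Agreement thus unravels down to type 1, and Theorem 1 applies. Appendix A.3 gives the full argument.

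It remains to say when the path separates. Let $P$ be the set of priors at which $u^*$ is constant, so that the Riley offer is an equilibrium. By concavity, $P$ is defined by the linear inequalities $\partial_i\Pi(R)\le0$.

For the linear specification, put $\Delta_i=m_{i-1}-m_i$ and
$$\beta_i=\frac1{\Delta_i}-\frac{p_{i+1}}{p_i\Delta_{i+1}}\quad(2\le i<n),\qquad \beta_n=\frac1{\Delta_n}.$$
The number $\beta_i$ is a discrete rate of decay of the density of types.

**Theorem 4.** *In the one-peril market:*

*(a) There is an open set of priors containing $P$ on which $\mu^*$ is the only symmetric equilibrium, separating or not.*

*(b) In the linear specification, suppose that $\beta_2,\dots,\beta_n$ are nonincreasing and concave as a function of $a_i=-m_i$. Then $\mu^*$ is a separating equilibrium, and hence the only one.*

For three types, the condition in (b) reads $p_2/(p_2+p_3)\ge\Delta_2/\Delta_3$. Example 2 satisfies it. For any $n$, it holds when $p_i=\beta\Delta_i\sum_{j\ge i}p_j$ for all $i\ge2$, since then $\beta_i=\beta$. This includes a geometric distribution on an arbitrarily fine grid, with its tail merged into one class at the tail's mean. The condition leaves $p_1$ free. When $p_1/p_2$ is small, $\partial_1\Pi(R)>0$ and the equilibrium is mixed.

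## 5 Discussion

### 5.1 The Number of Firms

The menus offered under $\mu^*$ do not depend on $N$. Only their probabilities do. If $G_i^*$ is the distribution function associated with $u_i^*$, then the utility that type $i$ obtains has distribution function $(G_i^*)^{N/(N-1)}$. Adding firms therefore makes every type weakly worse off, in the sense of first-order stochastic dominance. For every $N$, each type still obtains at least its Riley utility. These conclusions extend those of Farinha Luz (2017) for two types.

### 5.2 Limitations

With three types, a separating equilibrium need not exist.

**Example 3** (Two Rare Risks). Take the linear specification with $p=(\varepsilon,\varepsilon,1-2\varepsilon)$. Suppose that $u^*$ stays in the interior of $C$ along a sequence $\varepsilon\to0$.

At $u^*(1)$, Theorem 1 gives $\partial_1\Pi+\partial_2\Pi\le0$. This says $(1-2\varepsilon)h'(X_3)\le2\varepsilon\Delta_3$, so $X_3$ and $X_2$ tend to zero. Zero profit then implies that all utilities tend to $a_3$, so eventually $\pi_1<0$. On the other hand,
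$$-\partial_1\Pi/p_1=1-h'(X_2)/\Delta_2\to1,$$
and Lemma 6 gives $\pi_1\ge0$. This is a contradiction. For small $\varepsilon$, there is no separating equilibrium.

In such markets, any symmetric equilibrium must reach the boundary of $C$. Our results do not say whether it is ordered or unique. They also do not cover asymmetric equilibria.

## 6 Related Literature

One branch of the literature restores existence by changing the model. Wilson (1977), Miyazaki (1977) and Riley (1979) let firms anticipate reactions. Hellwig (1987) and Netzer and Scheuer (2014) add stages to the game. Azevedo and Gottlieb (2017) define a price-taking equilibrium that accommodates multidimensional types. We keep the simultaneous game and Nash equilibrium.

The closest paper is Farinha Luz (2017), which builds on Rosenthal and Weiss (1984) and Dasgupta and Maskin (1986). It treats two types but allows general concave utility, so our results do not contain it. We take from it the representation of menus by utilities and the role of complementarity. Carmona and Fajardo (2009) prove existence in general menu games, with tie-breaking determined in equilibrium, but do not describe the equilibria. Crocker and Snow (2011) study screening through peril-specific coverage.

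Ordered menus also arise under search frictions, in Garrett, Gomes and Maestri (2019) for private values and in Lester, Shourideh, Venkateswaran and Zetlin-Jones (2019) for adverse selection. Both papers concentrate on two types, and both derive differential equations akin to (1) for richer type spaces. What is new here is existence and uniqueness for the singular frictionless problem with any number of types, together with an ordering argument that respects all incentive constraints.

The ranked comparison of two equilibria and the type-by-type unraveling have parallels in Zeng (2025), although we use none of his theorems. The gluing of allocations at a cutoff type goes back to Mailath, Okuno-Fujiwara and Postlewaite (1993). Comparing two solutions where their gap is largest is the method of comparison principles for viscosity solutions (Crandall and Lions, 1983; Ishii and Koike, 1991). The lattice arguments follow Topkis (1998). The link between non-obtuse simplices and weighted graphs is described by Fiedler (2011).

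## 7 Concluding Remarks

The structure of the two-type Rothschild–Stiglitz equilibrium survives with many types in the markets studied here. Firms randomize along one increasing path of zero-profit menus, from the Riley outcome to a constrained efficient menu.

Three questions remain. The first is what firms do in one-peril markets when the path leaves $C$, and whether equilibria with bunching can coexist with a separating one. The second is whether uniqueness survives wealth effects, since our comparison shifts all utilities by a constant. The third is whether the equilibria in Theorem 4(b) converge to an equilibrium of the market with a continuum of types.

## Appendix A: Omitted Proofs

Two consequences of the assumptions are used repeatedly. By Assumptions 1 and 2,
$$u\ge u'+t\mathbf 1\ \text{ with equality in coordinate } i\quad\Longrightarrow\quad\pi_i(u)\ge\pi_i(u')-t. \tag{3}$$
By Assumptions 1 and 3,
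$$\Pi\text{ does not vanish identically on any nondegenerate segment.} \tag{4}$$

**Lemma 1.** *(a) The map $\pi=(\pi_1,\dots,\pi_n)$ has a unique zero $R$, and $\pi(u)\ge0$ implies $u\le R$. In particular, $o\le R$.*

*(b) For every $K\in\mathbb R$, $\pi_i(z\wedge K\mathbf 1)\ge\pi_i(z)+(z_i-K)^+$.*

*Proof.* (a) The set $\{u:\pi(u)\ge0\}$ contains $(\min_i a_i)\mathbf 1$. It is closed, bounded above by $(a_1,\dots,a_n)$, and preserved by $\vee$. It therefore has a greatest element $R$. If $\pi_i(R)>0$, we could raise $R_i$ and stay in the set. Hence $\pi(R)=0$.

Let $u$ be any zero, so that $u\le R$. If $\delta=\max_i(R_i-u_i)$ were positive, (3) would give $\pi_i(u)\ge\delta$ at a maximizing $i$. Thus $u=R$.

(b) Supermodularity gives $\pi_i(z\wedge K\mathbf 1)\ge\pi_i(z)+\pi_i(K\mathbf 1)-\pi_i(z\vee K\mathbf 1)$. Now use $\pi_i(K\mathbf 1)=a_i-K$ and $\pi_i(z\vee K\mathbf 1)\le a_i-\max(z_i,K)$. ∎

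**Lemma 2.** *In a symmetric equilibrium, $V\ge0$ and $u\ge R$ almost surely.*

*Proof.* The offer $R$ is feasible and earns zero, so $V\ge0$.

Suppose that $\delta=\max_i(R_i-\operatorname{ess\,inf}u_i)>0$. For $\varepsilon\in(0,\delta)$, let $y=R-(\delta-\varepsilon)\mathbf 1$. Consider drawing $u$ from $\mu$ and offering $u'=u\vee y$, which is feasible.

If $u_i\ge y_i$, the profit from type $i$ does not fall. If $u_i<y_i$, then (3) gives $\pi_i(u')\ge\delta-\varepsilon$. Since $u\ge R-\delta\mathbf 1$, Assumption 2 also gives
$$\pi_i(u)-\pi_i(u')\le\pi_i(u_i,R_{-i}-\delta\mathbf 1)-\pi_i(y_i,R_{-i}-\delta\mathbf 1)\le\omega(\varepsilon).$$
Here $\omega(\varepsilon)\to0$ by continuity, because $u_i$ and $y_i$ both lie within $\varepsilon$ of $R_i-\delta$.

Let $q_i=\mu(u_i<y_i)$. Then $w_i(y_i)\ge q_i^{N-1}$ and $\int_{\{u_i<y_i\}}w_i(u_i)\,d\mu=q_i^N/N$. The expected gain from the deviation is therefore at least
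$$\sum_ip_iq_i^N\Big[\big(1-\tfrac1N\big)(\delta-\varepsilon)-\tfrac1N\omega(\varepsilon)\Big].$$
Some $q_i$ is positive, so the gain is positive for small $\varepsilon$. This contradicts equilibrium. ∎

**Lemma 3.** *In a symmetric equilibrium, $\varphi(z,g)\le V$ for all $z\in\operatorname{int}C$ and all $g$ admissible at $z$. If $z$ is also an optimal offer, equality holds for all admissible $g$.*

*Proof.* The interior of $C$ is preserved by $\vee$, because $(u\vee u')+e=(u+e)\vee(u'+e)$ for every vector $e$. If $z_i<R_i$, then $g_i=0$ by Lemma 2, and this weight is also admissible at $R_i$. Replacing $z$ by $z\vee R$ therefore preserves admissibility and does not lower $\varphi$. So assume $z\ge R$.

Move $z_i$ slightly up if $\pi_i(z)\ge0$, and slightly down otherwise. In the second case $z_i>R_i$ by (3), so the new offer is feasible. Its winning probability is at least $g_i$ in the first case and at most $g_i$ in the second. Letting the moves vanish gives $V\ge\varphi(z,g)$.

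For the last claim, $w(z)$ lies in the relative interior of the box of admissible vectors. A linear function maximized at such a point is constant on the box. ∎

Below, $Q=(Q_1,\dots,Q_n)$ denotes the vector of right-continuous quantile functions of a distribution of offers.

**Lemma 4.** *For every compactly supported distribution $\mu$ on $\mathbb R^n$,*
$$\int\varphi(u,w(u))\,d\mu\le\int_0^1r^{N-1}\Pi(Q(r))\,dr .$$

*Proof.* We use the inequality of Lorentz (1953) and Tchen (1980). It states that if $\Phi$ is bounded, right-continuous and supermodular on $[0,1]^n$, and each $r_i$ is uniformly distributed, then $\mathbb E\,\Phi(r_1,\dots,r_n)\le\int_0^1\Phi(r,\dots,r)\,dr$.

Let $\xi$ be uniform and independent of $u$, and define the *rank*
$$r_i=(1-\xi)F_i(u_i-)+\xi F_i(u_i).$$
Then $r_i$ is uniform, $u_i=Q_i(r_i)$ almost surely, and $\mathbb E[r_i^{N-1}\mid u]=w_i(u_i)$. Apply the inequality to
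$$\Phi=\sum_ip_i\,r_i^{N-1}f_i,\qquad f_i(r_1,\dots,r_n)=\pi_i\big(Q_1(r_1),\dots,Q_n(r_n)\big).$$
Each term is supermodular. Indeed, take rank vectors $r,r'$ with $r_i\ge r_i'$. By Assumption 2, $f_i(r\vee r')-f_i(r)$ is nonnegative and at least $f_i(r')-f_i(r\wedge r')$. The first difference also carries the larger weight. ∎

**Lemma 5.** *Let $Q$ be bounded. Suppose that, for some $V$ and $\rho>0$:*

- *$r^{N-1}\Pi(Q(r))=V$ for almost every $r$;*
- *$\varphi(z,g)\le V$ for all $z$ within $\rho$ of the range of $Q$ and all admissible $g$.*

*Then $V=0$, and $s\mapsto Q(s^{1/(N-1)})$, extended by limits at the endpoints, is a competitive path.*

*Proof.* Letting $r\to0$ gives $V=0$. It remains to prove continuity.

If $Q$ jumps at $r\in(0,1)$, then $\Pi$ vanishes at both one-sided limits. By concavity, $\Pi\ge0$ on the segment between them. The weights $r^{N-1}\mathbf 1$ are admissible along this segment, so $\Pi\le0$ near its ends. This contradicts (4). ∎

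**Lemma 6.** *Let $u$ be a competitive path.*

*(a) If $u_i$ is constant on $[s,t]$, then $\pi_i(u(r))=0$ for all $r\in(s,t)$.*

*(b) Let $\Pi$ be continuously differentiable and let $s_0\in(0,1]$. Evaluate $\pi_i$ and $\ell_i=-\partial_i\Pi/p_i$ at $u(s_0)$, and put*
$$\eta_i(s)=s_0\,\frac{u_i(s_0)-u_i(s)}{s_0-s}\ge0\qquad(s<s_0).$$
*If $L>0$ and $\ell_i\le L$, then $\liminf_{s\uparrow s_0}\eta_i(s)\ge\pi_i/L$. If $\ell_i>0$, then $\eta_i(s)\to\pi_i/\ell_i$, and hence $\pi_i\ge0$.*

*Proof.* (a) At $u(r)$, give weight $r$ to the other types and any weight $g_i\in[s,t]$ to type $i$. Then $(g_i-r)p_i\pi_i(u(r))\le0$, and $g_i-r$ can take either sign.

(b) For nearby $s$ and $t$, let $z=(u_i(t),u_{-i}(s))$. Give weight $t$ to type $i$ and weight $s$ to the others. Then
$$s\big[\Pi(z)-\Pi(u(s))\big]+(t-s)p_i\pi_i(z)\le0 .$$
Apply this to the pairs $(s,s_0)$ and $(s_0,s)$, and use the mean value theorem. The two inequalities give
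$$\pi_i-\ell_i\eta_i(s)=o\big(1+\eta_i(s)\big)\qquad\text{as } s\uparrow s_0 .$$
Both claims follow. So does (1), at points where $u_i$ is differentiable. ∎

### A.1 Proof of Theorem 1

**Uniqueness.** Let $u$ and $v$ be competitive paths, and suppose that
$$\delta^*=\max_{i,s}\,[u_i(s)-v_i(s)]>0 .$$
For $\delta\in(0,\delta^*)$, define
$$z^+(s)=v(s)\vee(u(s)-\delta\mathbf 1),\qquad z^-(s)=u(s)\wedge(v(s)+\delta\mathbf 1).$$
These offers lie within $\delta^*-\delta$ of $v(s)$ and $u(s)$, respectively. Take $\delta$ close enough to $\delta^*$ for condition 2 to apply to both. By Assumptions 1 and 2,
$$\Pi(z^+(s))+\Pi(z^-(s))\ge\Pi(u(s))+\Pi(v(s))=0. \tag{5}$$

Let
$$D_i=\{(s,t):0\le s<t\le1,\ u_i(s)>v_i(t)+\delta\}.$$
Let $A_i(s)$ be the length of its section at first coordinate $s$, and $B_i(t)$ the length of its section at second coordinate $t$.

If $u_i(s)\le v_i(s)+\delta$, then coordinate $i$ is unchanged in both offers, and $A_i(s)=B_i(s)=0$. Otherwise,
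$$s+A_i(s)=\operatorname{Leb}\{t:v_i(t)<z_i^+(s)\},\qquad s-B_i(s)=\operatorname{Leb}\{t:u_i(t)\le z_i^-(s)\}.$$
In either case, the weights $s+A_i(s)$ are admissible at $z^+(s)$ against $v$, and the weights $s-B_i(s)$ are admissible at $z^-(s)$ against $u$.

Add the two instances of condition 2 and use (5). This gives
$$\sum_ip_i\big[A_i(s)\pi_i(z^+(s))-B_i(s)\pi_i(z^-(s))\big]\le0 .$$
Integrating over $s$ and applying Fubini's theorem,
$$\sum_ip_i\iint_{D_i}\big[\pi_i(z^+(s))-\pi_i(z^-(t))\big]\,ds\,dt\le0 .$$
By continuity, some $D_i$ has positive measure. Hence there are a type $i$ and a point $(s,t)\in D_i$ with $\pi_i(z^+(s))\le\pi_i(z^-(t))$.

Let $\delta\uparrow\delta^*$ and pass to a subsequence. We obtain $i$ and $s\le t$ such that
$$u_i(s)\ge v_i(t)+\delta^*,\qquad\pi_i(v(s))\le\pi_i(u(t)). \tag{6}$$
For every $r\in[s,t]$,
$$u_i(s)\le u_i(r)\le v_i(r)+\delta^*\le v_i(t)+\delta^*\le u_i(s).$$
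Thus $u_i$ and $v_i$ are constant on $[s,t]$ and differ there by $\delta^*$. By (3),
$$\pi_i(v(r))\ge\pi_i(u(r))+\delta^*\qquad\text{for all }r\in[s,t]. \tag{7}$$
If $s=t$, (7) contradicts (6). If $s<t$, it contradicts Lemma 6(a). Therefore $u\le v$, and by symmetry $u=v$.

**Existence.** Fix $k<\min_ia_i$ and $K>\max_ia_i$. Consider the games with payoff $\varphi(z,w(z))$ in which firms choose from finite grids in $[k,K]^n$, with mesh tending to zero. Feasibility is ignored in these games.

Each has a symmetric equilibrium $\mu_m$, with value $V_m$ (Nash, 1951). Along a subsequence, $\mu_m$ converges weakly to some $\mu$ and $V_m\to V$. Define $G$ and $Q$ from $\mu$. We show in three steps that $\varphi(z,g)\le V$ for every $z$ and every admissible $g$.

First, let $z\in(k,K)^n$ have no coordinate at an atom. The winning probabilities of grid points converging to $z$ converge to $G_i(z_i)$, so the inequality passes to the limit.

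Second, let $z\in[k,K]^n$. Move each coordinate to a nearby non-atom, upward if $\pi_i(z)\ge0$ and downward otherwise. These moves point into the box, because $z_i=k$ implies $\pi_i(z)\ge a_i-k>0$ and $z_i=K$ implies $\pi_i(z)<0$. The inequality follows as in Lemma 3.

Third, let $z$ be arbitrary and replace it by $(z\vee k\mathbf 1)\wedge K\mathbf 1$. Coordinates below $k$ have weight zero and coordinates above $K$ have weight one, so $g$ remains admissible. By Assumption 2 and Lemma 1(b), $\varphi$ does not fall.

In particular, $r^{N-1}\Pi(Q(r))\le V$ for all $r$. Now apply Lemma 4 to $\mu_m$. The quantiles are bounded and converge almost everywhere, so
$$\int_0^1r^{N-1}\Pi(Q(r))\,dr\ge V .$$
The integrand thus equals $V$ almost everywhere. Lemma 5 yields a competitive path $u^*$ that satisfies condition 2 on all of $\mathbb R^n$.

**Endpoints.** Raise coordinate $i$ of $u^*(0)$ by $\varepsilon>0$. At the resulting point, a positive weight on type $i$ and zero weights on the others are admissible. Letting $\varepsilon\to0$ gives $\pi_i(u^*(0))\le0$ for every $i$. Since $\Pi(u^*(0))=0$, all these profits vanish. Hence $u^*(0)=R$.

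The weights $\mathbf 1$ are admissible at every $z\ge u^*(1)$, so $\Pi(z)\le0$ there. If equality held at some $z\ne u^*(1)$, concavity would make $\Pi$ vanish on the segment joining them, contrary to (4).

If the path is constant, then $u^*(1)=R$, so $\Pi\le0$ above $R$. Conversely, suppose that $\Pi\le0$ above $R$. The same argument shows that $R$ is the only zero of $\Pi$ above $R$, so $u^*\equiv R$. ∎

### A.2 Proof of Theorem 2

**The assumptions.** Identify a contract with the vector $y\in\mathbb R^n$ of utilities it gives the $n$ types. By affine independence this identification is a bijection, so $C=\mathbb R^n$.

Let $b_1,\dots,b_n$ be the barycentric coordinates of the simplex with vertices $m_j$. Then $x=-\sum_jy_j\nabla b_j$ and $\sum_j\nabla b_j=0$. The risk premium $\frac\gamma2x^\top\Sigma x$ therefore equals
$$H(y)=\sum_{j<l}c_{jl}(y_j-y_l)^2,\qquad c_{jl}=-\tfrac\gamma2\,\nabla b_j^\top\Sigma\,\nabla b_l .$$
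The vectors $\Sigma^{1/2}\nabla b_j$ are inner normals to the facets of the rescaled simplex. So the risks are non-obtuse exactly when all $c_{jl}\ge0$, and then $-H$ is supermodular. Since $H$ vanishes only at constant vectors, the graph of positive $c_{jl}$ is connected.

With $a_i=-m_i\cdot\mathbf 1$,
$$\pi_i(u)=a_i-u_i-\min\{H(y):y\le u,\ y_i=u_i\}.$$
The minimizer $y^i(u)$ exists and is unique. The function $\pi_i$ is finite and concave, hence continuous. Assumption 1 and monotonicity in $u_j$ are immediate. Assumption 4 holds because the null contract earns zero.

Supermodularity follows because $y^i(u)\vee y^i(u')$ is feasible at $u\vee u'$, and $y^i(u)\wedge y^i(u')$ is feasible at $u\wedge u'$.

For Assumption 3, suppose that $\Pi$ is affine on $[u,u']$. Put $e=u'-u$, and let $z$ be the midpoint. Every $\pi_i$ is then affine on the segment. Since $H$ is strictly convex modulo constants, $y^i(u')-y^i(u)=e_i\mathbf 1$, and $y^i(z)$ is the average of these two minimizers. If constraint $j$ binds at $y^i(z)$, it must bind at both ends, so $e_j=e_i$.

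Let $J$ be the set of types that minimize $z_j$. For $i\in J$, the vector $y^i(z)$ is constant, so every constraint in $J$ binds. Hence $e$ is constant on $J$.

For $i\notin J$, the vector $y^i(z)$ is not constant, and $i$ is not among its smallest coordinates. Raising all its smallest coordinates slightly would lower $H$, by connectedness. So one of their constraints, say $l$, binds. Then $z_l=\min_jy^i_j(z)\le\min_jz_j$, so $l\in J$ and $e_i=e_l$. Thus $e$ is constant.

**Existence.** Against $\mu^*$, Theorem 1 gives $\varphi(z,w(z))\le0$ for every $z$. The offers $u^*(s)$ are feasible, since $u^*(s)\ge R\ge o$.

For almost every $s$ and each $i$, either $w_i(u_i^*(s))=s$, or $s$ lies inside an interval on which $u_i^*$ is constant. In the second case $\pi_i(u^*(s))=0$, by Lemma 6(a). So $u^*(s)$ earns $s\Pi(u^*(s))=0$, and $\mu^*$ is an equilibrium.

**Uniqueness.** Let $\mu$ be a symmetric equilibrium, and let $K>\max_ia_i$. Almost every offer has $w_i(u_i)>0$ for all $i$.

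If such an offer had a coordinate above $K$, then $u\wedge K\mathbf 1$ would do strictly better. Indeed, by Lemma 1(b) no $\pi_i$ falls. On each truncated coordinate, the loss per customer becomes strictly smaller and the winning probability does not rise. Together with Lemma 2, this shows that the support is compact.

Lemma 3 gives $r^{N-1}\Pi(Q(r))\le V$, and Lemma 4 says that its integral is at least $V$. Lemma 5 therefore applies. By Theorem 1, $V=0$ and $Q(r)=u^*(r^{N-1})$. ∎

### A.3 Proof of Theorem 3

**The assumptions.** Assumptions 1 and 2 can be read from (2). The function $\Pi$ is linear minus a sum of strictly convex, continuously differentiable functions, one for each difference $u_i-u_{i-1}$. This gives Assumption 3.

The set $C$ is closed. It is preserved by $\vee$ because menus can be combined, and by adding constants because premiums can be shifted. The null contract gives $\pi(o)\ge0$.

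To locate $R$, set $x_1=0$ and $R_1=a_1>S_1(1)=o_1$. Suppose that $x_{i-1}<1$ and $R_{i-1}=S_{i-1}(x_{i-1})>o_{i-1}$. Consider the function
$$x\mapsto S_i(x)-d_i(x)-R_{i-1}.$$
At $x_{i-1}$ it equals $c_{i-1}(x_{i-1})-c_i(x_{i-1})>0$. At $1$ it equals $o_{i-1}-R_{i-1}<0$. It therefore has a zero $x_i\in(x_{i-1},1)$, and we set $R_i=S_i(x_i)>o_i$. The resulting vector is a zero of $\pi$ in the interior of $C$. This completes Assumption 4.

**Sufficiency.** If $u^*$ stays in the interior of $C$, the existence step of A.2 shows that $\mu^*$ is a separating equilibrium.

**Unraveling.** Let $\mu$ be a separating equilibrium. Differences between coordinates are bounded on $C$. An offer with all coordinates above $\max_ia_i$ loses money on every type, and almost every offer wins with positive probability. By Lemma 2, the support is therefore compact. Choose $\rho>0$ such that every point within $\rho$ of the support lies in the interior of $C$.

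Let $r$ be the rank of $u_n$, as in Lemma 4, and put $s=r^{N-1}$. We prove by downward induction that $u_i=Q_i(r)$ almost surely for every $i$. This holds for $i=n$. Assume that it holds for all $i\ge j$, where $j\ge2$.

Call $(u_j,\dots,u_n)$ the *tail* of $u$. It is almost surely a nondecreasing function $z(s)$. Let $\Gamma$ be the support of $(s,u)$, and let $\Lambda$ be its projection on $s$ and the tail. The set $\Lambda$ consists of the points $(s,z(s-))$ and $(s,z(s+))$, so it is totally ordered.

By Lemma 3 and passage to limits, every $(s,u)\in\Gamma$ has an admissible vector $g$ such that
$$\varphi(u,g)=V,\qquad g_i=s\ \text{ for all } i\ge j. \tag{8}$$
For $q=(s,z)$ and $b\in\mathbb R$, define the profit on the tail when type $j-1$ receives $b$:
$$W(b,q)=s\sum_{i\ge j}p_i\Big[a_i-z_i-\kappa_i\big((z_i-z_{i-1})^+\big)\Big],\qquad z_{j-1}:=b .$$
This function is concave in $z$. It has two further properties.

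*Local optimality.* On $C$, the profit from types below $j$ does not depend on the tail. Let $(s,u)\in\Gamma$ project to $q=(s,z)$. By (8) and Lemma 3,
$$W(u_{j-1},q')\le W(u_{j-1},q) \tag{9}$$
for every $q'=(s',z')$ such that $z'$ is within $\rho$ of $z$ and $s'$ is admissible at each coordinate of $z'$.

*Increasing differences.* For $b\le b'$,
$$W(b',q)-W(b,q)=s\,p_j\Big[\kappa_j\big((z_j-b)^+\big)-\kappa_j\big((z_j-b')^+\big)\Big].$$
The bracket is nonnegative and nondecreasing in $z_j$. Hence, for $q'\le q$,
$$W(b',q)-W(b',q')\ge W(b,q)-W(b,q'). \tag{10}$$
The inequality is strict if $b<b'$, $s'<s$ and $z_j>b$.

We claim that $u_{j-1}$ is nondecreasing in $s$ on $\Gamma$. Suppose instead that $\Gamma$ contains points $(s^0,u^0)$ and $(s^1,u^1)$ with $s^0<s^1$ and $u^0_{j-1}>u^1_{j-1}$. Since $s$ has no atoms, we may choose $s^1$ to be a continuity point of $z(\cdot)$. Let $q^1$ be the projection of $(s^1,u^1)$, and put
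$$b=u^1_{j-1},\qquad b^*=\sup\{u_{j-1}:(s,u)\in\Gamma,\ s<s^1\}>b .$$
Separation gives $u^1_j>b$.

*Step 1: the supremum is attained.* Suppose that a maximizing sequence $(s^m,u^m)$ had $s^m\to s^1$. Its projections $q^m$ would converge to $q^1$. For large $m$, (9) would give
$$W(u^m_{j-1},q^1)\le W(u^m_{j-1},q^m),\qquad W(b,q^m)\le W(b,q^1).$$
This contradicts the strict form of (10). By compactness, $b^*$ is attained at some $(\bar s,\bar u)\in\Gamma$ with $\bar s<s^1$. Let $\bar q$ be its projection.

*Step 2: $W(b^*,\bar q)<W(b^*,q^1)$.* The function $z(\cdot)$ is bounded and monotone. So there is a finite increasing sequence in $\Lambda$ from $\bar q$ to $q^1$ in which consecutive points either have tails within $\rho$ or are the two sides of one jump.

Consider consecutive points $q'\le q$. The point $q$ is the projection of some point of $\Gamma$ with $u_{j-1}\le b^*$.

If the tails are within $\rho$, then (9) and (10) give $W(b^*,q')\le W(b^*,q)$. If the points are the two sides of a jump, their common weight $s$ is admissible along the segment between them. Then (9) and (10) give the inequality for points of the segment near $q$, and concavity extends it to $q'$.

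The last step, which ends at $q^1$, is not a jump. It is strict, by (9) at $u^1$ and the strict form of (10).

*Step 3: gluing.* Let
$$y=(\bar u_1,\dots,\bar u_{j-1},u^1_j,\dots,u^1_n).$$
Since $u^1_j\ge\bar u_j$ and $\bar u_{j-1}>u^1_{j-1}$,
$$X_j(\bar u)\le X_j(y)<X_j(u^1).$$
The retentions of $y$ below $j$ are those of $\bar u$, and the retentions above $j$ are those of $u^1$. Thus $y$ lies in the interior of $C$.

Give types below $j$ the weights that (8) assigns at $(\bar s,\bar u)$, and give the other types weight $s^1$. These weights are admissible at $y$, and they yield
$$V+W(b^*,q^1)-W(b^*,\bar q)>V .$$
This contradicts Lemma 3, and the claim follows.

The claim implies that $u_{j-1}$ is almost surely a nondecreasing function of $r$. So $u_{j-1}=Q_{j-1}(r)$ almost surely, which completes the induction.

We now have $u=Q(r)$ almost surely. Lemma 3 supplies both hypotheses of Lemma 5. By Theorem 1, $Q(r)=u^*(r^{N-1})$. Hence $\mu=\mu^*$, and the range of $u^*$, which is the support of $\mu$, lies in the interior of $C$. ∎

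### A.4 Proof of Theorem 4

**Part (a).** The offer $R$ does not depend on the prior. Let $p^m\to p^0\in P$, and write $\Pi_m$ and $\Pi_0$ for the corresponding profit functions. By Theorem 1, $\Pi_0(z)<0$ for every $z\ge R$ other than $R$.

The points of the competitive path for $p^m$ satisfy $z\ge R$ and $\Pi_m(z)=0$. By Assumption 1 they are uniformly bounded, so they converge uniformly to $R$. For large $m$, the path therefore stays in the interior of $C$, and $\mu^*$ is a separating equilibrium.

Now let $\mu_m$ be any symmetric equilibrium for $p^m$. The compactness argument in A.3 does not use separation. It places all the supports in one compact box above $R$.

Let $M$ be the coordinatewise maximum of the $N$ offers. The firm that wins type $i$ earns at most $\pi_i(M)$ on that type, so
$$0\le NV_m\le\mathbb E\,\Pi_m(M).$$
It follows that $M\to R$ in probability. Hence $w_i^m(R_i+\varepsilon)\to1$ for every $\varepsilon>0$.

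Take optimal offers $u^m$ in the supports, converging to some $u\ge R$. If $u_i>R_i$, the probability of winning type $i$ tends to one. If $u_i=R_i$, then $\pi_i(u)\ge0$ by (3). Consequently,
$$0\le\limsup_mV_m\le\Pi_0(u),$$
which forces $u=R$.

Optimal offers are dense in each support, so the supports shrink to $R$. For large $m$, $\mu_m$ is thus separating, and it equals $\mu^*$ by Theorem 3. Since the sequences were arbitrary, every point of $P$ has a neighborhood with the stated property.

**Part (b).** Write $u=u^*$, and suppose that it leaves the interior of $C$. Let $s_0$ be the first time it does so. Then $s_0>0$ and $u(s_0)\in C$. At this point,
$$\pi_i=a_i-u_i-h(X_i),\qquad \ell_i=1+\frac{h'(X_i)}{\Delta_i}-\frac{p_{i+1}}{p_i}\,\frac{h'(X_{i+1})}{\Delta_{i+1}} .$$
The second term of $\ell_i$ is omitted for $i=1$, and the third for $i=n$. There are three cases.

*Case 1: $X_2=0$.* Then $\ell_1=1$, so $\pi_1\ge0$ by Lemma 6(b). Hence $u_2=u_1\le a_1=R_1<R_2$, contradicting $u\ge R$.

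*Case 2: $X_n=1$.* Since $\ell_n>0$, we have $\pi_n\ge0$. Hence $u_n\le S_n(1)=o_n<R_n$, which is again a contradiction.

*Case 3: $X_2>0$ and $X_k=X_{k+1}=\xi$ for some $k$ with $2\le k<n$.* Take the smallest such $k$, so that $X_{k-1}<\xi$.

Put $\beta_1=\beta_2$. The extended sequence $\beta_1,\dots,\beta_n$ is positive, nonincreasing and concave in $a_i$. For $i\in\{k-1,k,k+1\}$, define
$$y_i=\frac1{1+\beta_ih'(\xi)},\qquad \hat\pi_i=a_i-u_i-h(\xi).$$
As functions of $a_i$, the $y_i$ are positive, nondecreasing and convex. The $\hat\pi_i$ are affine, with slope $1-\xi\ge0$.

Since the retentions are nondecreasing,
$$\ell_k=1/y_k,\qquad \ell_{k-1}\le1/y_{k-1},\qquad \ell_{k+1}\le1/y_{k+1}.$$
Also $\pi_{k-1}>\hat\pi_{k-1}$, $\pi_k=\hat\pi_k$ and $\pi_{k+1}=\hat\pi_{k+1}$. Lemma 6(b) gives $\hat\pi_k\ge0$.

Choose $\alpha\in(0,1)$ with $a_k=\alpha a_{k-1}+(1-\alpha)a_{k+1}$, and let
$$Y(s)=\alpha u_{k-1}(s)+(1-\alpha)u_{k+1}(s)-u_k(s).$$
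This is a positive multiple of $X_{k+1}-X_k$. So $Y(s)>0$ for $s<s_0$, and $Y(s_0)=0$. Yet Lemma 6(b) gives
$$\begin{aligned}
\liminf_{s\uparrow s_0}\ s_0\,\frac{Y(s_0)-Y(s)}{s_0-s}
&>\alpha y_{k-1}\hat\pi_{k-1}+(1-\alpha)y_{k+1}\hat\pi_{k+1}-y_k\hat\pi_k\\
&=\big[\alpha y_{k-1}+(1-\alpha)y_{k+1}-y_k\big]\hat\pi_k\\
&\qquad+\alpha(1-\alpha)(y_{k+1}-y_{k-1})(\hat\pi_{k+1}-\hat\pi_{k-1})\\
&\ge0 .
\end{aligned}$$
The quotient on the left is negative for every $s<s_0$, so this is a contradiction.

The path therefore stays in the interior of $C$, and Theorem 3 completes the proof. ∎
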